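\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=1cm,label=\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\THR}{THR}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\tel}{tel}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Lwedge}{\wedge^{\mathbf L}}

\begin{document}

\begin{center}\LARGE A short comparison of the models of\\ real topological Hochschild homology
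\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Dotto, Moi, Patchkoria and Reeh which identifies the B\"okstedt model of real topological Hochschild homology with a derived smash product over the norm, and of their formula for its geometric fixed points. A retract argument reduces B\"okstedt's homotopy colimits to mapping telescopes, and these are computed one smash factor at a time.
\end{abstract}

\tableofcontents

\section*{Introduction}
\phantomsection\addcontentsline{toc}{section}{Introduction}

B\"okstedt \cite{Bok} defined topological Hochschild homology before a symmetric monoidal smash product of spectra was available. In place of smash powers he used homotopy colimits of loop spaces, indexed on powers of the category $I$ of finite sets and injections. Hesselholt and Madsen \cite{HM} showed that an anti-involution on the ring spectrum turns this construction into a genuine $\Z/2$-spectrum $\THR$, the target of a trace map from real algebraic $K$-theory; see also \cite{Dot,Hog}.

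Calculations of $\THR$ usually start from another description. Let $NA$ be the norm of a ring spectrum $A$ from the trivial group to $\Z/2$, and let $\Phi$ denote $\Z/2$-geometric fixed points. If $w$ is an anti-involution of $A$, an $(A,w)$-bimodule $M$ is a module over $NA$ on either side, and $\Phi M$ is a module over $A$ through the diagonal $A\to\Phi NA$. In \S\ref{sec:thr} we give a new proof of the following main theorem of Dotto, Moi, Patchkoria and Reeh \cite{DMPR}.

\begin{theorem*}
For every flat ring spectrum with anti-involution $(A,w)$ and every flat $(A,w)$-bimodule $M$, the B\"okstedt model $\THR(A;M)$ admits natural zig-zags of stable equivalences
\[
\THR(A;M)\simeq M\Lwedge_{NA}A,\qquad\qquad \Phi\THR(A;M)\simeq\Phi M\Lwedge_A\Phi A,
\]
of genuine $\Z/2$-spectra and of spectra, respectively.
\end{theorem*}

The non-equivariant comparison is due to Shipley \cite{Shi}, with a correction in \cite{PS}. For cyclic groups, B\"okstedt's smash powers are identified with norms in \cite{ABGHL}, one simplicial degree at a time. The simplicial comparison of \cite{DMPR} and its cyclotomic counterpart \cite{DMPSW} pass through smash products of shifted spectra, and both depend on the theorem that shifts preserve flatness. The proof in \cite{DMPR} has two other substantial parts: a reduction from $I$ to $\mathbb N$ using an equivariant injection monoid and Quillen's Theorem~B, and a replacement of loop functors by free spectra in the homotopy category. We need none of these three steps. Our argument rests on the following observations.

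\begin{enumerate}
\item One can shift the smash product instead of its factors. We use the zig-zag
\[
\THR_k(A;M)\longrightarrow\hocolim_{I^{k+1}}\Omega^{i_0+\dots+i_k}\sh^{i_0+\dots+i_k}(M\wedge A^{\wedge k})\longleftarrow M\wedge A^{\wedge k}.
\]
All the values of the middle diagram are equivalent to $M\wedge A^{\wedge k}$, so the right-hand map is an equivalence with no hypotheses at all.
\item The translation $i\mapsto 1+i+1$ of $I$ is equivariant and receives a natural transformation from the identity. A homotopy colimit over $I^{k+1}$ is therefore a homotopy retract of each of its translates, and this suffices to test the left-hand map on mapping telescopes (Lemma~\ref{translation}).
\item If all the smash factors but one are collected into a coefficient spectrum, the map of telescopes becomes a map of homology theories. One can then treat one factor at a time (Proposition~\ref{present}).
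\end{enumerate}

These observations have precedents. The middle term in i) is a many-variable form of a functor used by Shipley, and the shape of the zig-zag is that of \cite{DMPR,DMPSW}. Lemma~\ref{translation} is a stable equivariant version of a result of J.~Smith \cite[Proposition 2.2.9]{Shi}, which is proved there with the injection monoid. Translations of $I$ go back to B\"okstedt's approximation lemma, whose equivariant forms in \cite{Dot,Hog} assume connectivity conditions. The telescope of translates appears in \cite[\S3.1]{HSS} and \cite[\S2]{SS}, and our retract argument is modelled on the proof of \cite[Theorem 3.1.11]{HSS}. The presentations in iii) are a variant of the canonical homotopy presentations of \cite{HHR}, which are applied to norms in \cite{ABGHL,DMPR}. The passage from the dihedral nerve to the derived smash product follows \cite{DMPR}.

No result of \cite{DMPR} is assumed. The background we use is listed in \S\ref{sec:facts}. For completeness, the appendix proves two known statements, on the diagonal of the norm and on geometric realizations.

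\subsection*{Notation and conventions}
Throughout, $G=\Z/2$ and $\rho$ is its regular representation. Spaces are compactly generated and weak Hausdorff. Spectra are orthogonal spectra, that is, based continuous functors on the category $\mathbf O$ of inner product spaces whose morphism spaces are the Thom spaces of orthogonal complement bundles. A $G$-spectrum is a spectrum with an involution, and it is evaluated on $G$-representations with the diagonal action. An \emph{equivalence} of $G$-spectra is an isomorphism on the groups $\pi^H_q E=\colim_n[S^{q+n\rho},E(n\rho)]^H$ for both subgroups $H\leq G$. Homotopy colimits are formed levelwise by the based Bousfield--Kan formula, and $\tel$ denotes the mapping telescope.

A \emph{flat cofibration} is a retract of a relative cell complex with cells
\[
\mathbf O(\R^m,-)\wedge_{O(m)}(\mathcal O\times S^{d-1}\to\mathcal O\times D^d)_+,
\]
where $\mathcal O$ is an orbit of $G\times O(m)$, and $E$ is \emph{flat} if $\ast\to E$ is a flat cofibration. The norm $NX$ of a spectrum $X$ is $X\wedge X$ with the flip action.

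\section{Background}

\subsection{Orthogonal \texorpdfstring{$G$}{G}-spectra}\label{sec:facts}

For an inner product space $V$ put $\sh^VE=E(V\oplus-)$ and
\[
Q^VE=\Omega^V\sh^VE .
\]
An isometric embedding $V\to V'$ induces a map $Q^VE\to Q^{V'}E$: one smashes a loop with the sphere of the orthogonal complement and applies the structure map of $E$. Thus $Q^VE$ is a functor of both variables, and $Q^0E=E$. A based map $K\to E(V)$ and the pairing $E(V)\wedge Y(W)\to(E\wedge Y)(V\oplus W)$ give, for every spectrum $Y$, a map
\begin{equation}\label{basic}
\Omega^V(K\wedge Y)\longrightarrow Q^V(E\wedge Y).
\end{equation}

We use the following standard facts, together with their non-equivariant versions.
\begin{enumerate}[label=(F\arabic*),leftmargin=1.1cm]
\item\label{F1} For a $G$-representation $V$, the functors $-\wedge S^V$ and $\Omega^V$ preserve equivalences, and the unit and counit of their adjunction are equivalences. So are $E\wedge S^V\to\sh^VE$ and its adjoint $E\to Q^VE$, for every $E$ \cite[\S3.1]{Sch}.

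\item\label{F2} Flat cofibrations satisfy the pushout-product axiom, remain flat cofibrations after forgetting the action, and evaluate at representations to cofibrations of based $G$-spaces. Smashing with a flat $G$-spectrum, in particular with a cofibrant based $G$-space, preserves equivalences \cite[\S3.5]{Sch}, \cite{BDS}. The norm preserves flat cofibrations between flat spectra \cite{Sto,BDS}; see also \S\ref{app:diag}.

\item\label{F3} The geometric fixed points are the spectrum $(\Phi E)(U)=E(U\oplus U)^G$, where $G$ flips the summands and $U$ is identified with the diagonal. The functor $\Phi$ is lax monoidal, commutes with wedges, mapping cones, telescopes and realizations, and satisfies $\Phi\Sph=\Sph$ and $\Phi(K\wedge E)=K^G\wedge\Phi E$. A map is an equivalence if and only if it is so on underlying spectra and on $\Phi$ \cite[\S7]{SchL}. By \ref{F1}, it follows that restricting loops to fixed points is an equivalence $\Phi\Omega^VE\to\Omega^{V^G}\Phi E$.

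\item\label{F4} Call a functor on $G$-spectra \emph{exact} if it preserves equivalences, homotopy cofibre sequences and, up to equivalence, wedges. The spectra $\Sph$ and $G_+\wedge\Sph$ generate the stable homotopy category \cite{MM}. Hence a natural transformation of exact functors which is an equivalence on these two is always an equivalence.

\item\label{F5} The based thick realization $\|-\|$ sends degreewise equivalences to equivalences, by its skeleton filtration. Let $R$ be a flat ring $G$-spectrum, $Y$ a left module, and $P\to M$ a cofibrant replacement of right modules, so that $P$ is flat and $M\Lwedge_RY=P\wedge_RY$. Then the two-sided bar construction gives an equivalence $\|B_\bullet(P,R,Y)\|\to P\wedge_RY$. This holds for free modules $P$ by an extra degeneracy, and in general by induction over the cells; compare \cite[Lemma 4.1.9]{Shi}.
\end{enumerate}

The maps $X(U)\cong(X(U)\wedge X(U))^G\to(NX)(U\oplus U)^G$ define a monoidal natural transformation $\Delta\colon X\to\Phi NX$, the diagonal. The following is due to \cite{HHR} for cofibrant spectra and to \cite{Sto,BDS} for flat ones. A proof for our model of $\Phi$ is in \S\ref{app:diag}.

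\begin{prop}\label{diagonal}
If $X$ is a flat spectrum, then $\Delta\colon X\to\Phi NX$ is an equivalence.
\end{prop}

\subsection{Equivariant diagrams and translations}\label{sec:diagrams}

Let $J$ be a small category with an involution $\omega$. A \emph{$G$-diagram} is a functor $X$ from $J$ to spectra with a natural transformation $w\colon X\to X\omega$ such that $w_{\omega j}w_j=\id$. The stabilizer $G_j$ of an object $j$ acts on $X(j)$, and $G$ acts on $\hocolim_JX$.

A map of $G$-diagrams which is a $G_j$-equivalence at every $j$ induces an equivalence on homotopy colimits. To see this, let $C$ be its objectwise mapping cone. The subquotients of the skeleton filtration of $\hocolim_JC$ are wedges of suspensions of $G$-spectra $C(j)$ with $j$ fixed and of induced spectra $G_+\wedge C(j)$. All of these are equivalent to a point.

\begin{lemma}\label{translation}
Let $T\colon J\to J$ be a functor commuting with $\omega$, and let $t\colon\id\to T$ be a natural transformation with $\omega(t_j)=t_{\omega j}$. Let $X\to Y$ be a map of $G$-diagrams such that, for every object $j$, the map
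\[
\tel_nX(T^nj)\longrightarrow\tel_nY(T^nj)
\]
of telescopes along the morphisms $t_{T^nj}$ is a $G_j$-equivalence. Then $\hocolim_JX\to\hocolim_JY$ is an equivalence.
\end{lemma}

\begin{proof}
Let $C$ be the objectwise mapping cone. The hypothesis and the preceding paragraph give
\[
\colim_n\pi^H_\ast\hocolim_JCT^n\cong\pi^H_\ast\hocolim_J\tel_nCT^n=0
\]
for every $H\leq G$. Consider the composite
\[
\hocolim_JC\longrightarrow\hocolim_JCT^n\longrightarrow\hocolim_JC
\]
of the transition map and the pushforward along $T^n$. The natural transformation $\id\to T^n$, viewed as an equivariant functor $J\times[1]\to J$, provides a $G$-homotopy from the identity to this composite. So $\pi^H_\ast\hocolim_JC$ injects into every term of a sequence whose colimit is zero, and it must vanish.
\end{proof}

\subsection{Presentations of smash products}

Let $E$ be a $G$-spectrum and $V_0\subset V_1\subset\cdots$ a sequence of $G$-representations. Suppose we are given cofibrant based $G$-spaces $K_n$ with $G$-maps $K_n\wedge S^{V_{n+1}-V_n}\to K_{n+1}$, and $G$-maps $K_n\to E(V_n)$ which commute with the structure maps. For every $G$-spectrum $Y$, the maps \eqref{basic} induce
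\[
\theta_Y\colon\tel_n\Omega^{V_n}(K_n\wedge Y)\longrightarrow\tel_nQ^{V_n}(E\wedge Y).
\]

\begin{defn}
We say that $(V_n,K_n)$ \emph{presents} $E$ if $\theta_\Sph$ is an equivalence.
\end{defn}

We use the same definition for the trivial group. Parts i) and ii) below hold in that case too, with the same proofs.

\begin{prop}\label{present}
Let $E$ and $E'$ be flat $G$-spectra and $X$ a flat spectrum.
\begin{enumerate}
\item If $V_n=V_0\oplus n\rho$, then $(V_n,E(V_n))$ presents $E$.
\item If $(V_n,K_n)$ presents $E$ and $(V'_n,K'_n)$ presents $E'$, then $(V_n\oplus V'_n,K_n\wedge K'_n)$ presents $E\wedge E'$.
\item If $U_n=U_0\oplus\R^{2n}$, then $(U_n\oplus U_n,X(U_n)\wedge X(U_n))$, with the flip actions, presents $NX$.
\end{enumerate}
\end{prop}

\begin{proof}
i) The map $\pi_q^H\theta_\Sph$ is the colimit over the levels $W=m\rho$ of
\[
\colim_n[S^{q+W+V_n},E(V_n)\wedge S^W]^H\longrightarrow\colim_n[S^{q+W+V_n},E(V_n\oplus W)]^H .
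\]
This is the effect of $E\wedge S^W\to\sh^WE$ on stable $H$-maps out of $S^{q+W}$, and it is bijective by \ref{F1}.

ii) We first show that $\theta_Y$ is an equivalence for every $Y$. Its source and target are exact functors of $Y$, by \ref{F1} and \ref{F2}. It is an equivalence for $Y=\Sph$ by assumption. For $Y=G_+\wedge\Sph$, both sides have trivial geometric fixed points, and the underlying map is equivalent to a sum of two copies of $\theta_\Sph$. Now apply \ref{F4}. The same holds for the maps $\theta'_Y$ associated with $E'$.

Consider the maps of double sequences
\begin{align*}
\Omega^{V_n\oplus V'_m}\Sigma^\infty(K_n\wedge K'_m)&\longrightarrow\Omega^{V'_m}Q^{V_n}(E\wedge K'_m)\cong Q^{V_n}\Omega^{V'_m}(K'_m\wedge E)\\
&\longrightarrow Q^{V_n}Q^{V'_m}(E'\wedge E)\cong Q^{V_n\oplus V'_m}(E\wedge E').
\end{align*}
For fixed $m$, the first arrow is $\Omega^{V'_m}$ applied to the maps defining $\theta_{\Sigma^\infty K'_m}$. For fixed $n$, the second is $Q^{V_n}$ applied to the maps defining $\theta'_E$. By \ref{F1} these two functors preserve equivalences and commute with telescopes up to equivalence. Both arrows therefore induce isomorphisms on $\colim_{n,m}\pi^H_\ast$. On the cofinal sequence $n=m$, their composite is the map which defines $\theta_\Sph$ for $E\wedge E'$.

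iii) On underlying spectra this follows from i) and ii). On geometric fixed points we have a commutative diagram, compatible with the transition maps,
\[
\xymatrix@C=22pt{
\Phi\Omega^{U_n\oplus U_n}\Sigma^\infty(X(U_n)\wedge X(U_n))\ar[rr]\ar[d]_\simeq&&\Phi Q^{U_n\oplus U_n}NX\ar[d]^\simeq\\
\Omega^{U_n}\Sigma^\infty X(U_n)\ar[r]&Q^{U_n}X\ar[r]^-{\Delta}&Q^{U_n}\Phi NX
}
\]
whose vertical maps restrict loops to fixed points. The lower left map is an equivalence on telescopes by i), and the lower right map is an equivalence by Proposition~\ref{diagonal}. We conclude by \ref{F3}.
\end{proof}

\section{Real topological Hochschild homology}\label{sec:thr}

\subsection{The dihedral nerve}

An \emph{anti-involution} of a ring spectrum $A$ is a ring map $w\colon A^{op}\to A$ with $w^2=\id$. An \emph{$(A,w)$-bimodule} is a bimodule $M$ with an involution, also written $w$, such that $w(amb)=w(b)w(m)w(a)$. Here and below, formulas in elements abbreviate the corresponding diagrams of spectra. We call $A$ or $M$ flat if its underlying $G$-spectrum is flat. The ring $G$-spectrum $NA$ acts on $M$ from the right and on $A$ from the left by
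\[
m\cdot(a\wedge b)=w(b)ma,\qquad(a\wedge b)\cdot x=axw(b).
\]

The \emph{dihedral nerve} $E_\bullet$ is the cyclic nerve $E_k=M\wedge A^{\wedge k}$ with the involutions
\[
m\wedge a_1\wedge\dots\wedge a_k\longmapsto w(m)\wedge w(a_k)\wedge\dots\wedge w(a_1).
\]
It is a \emph{real} simplicial spectrum, meaning that $d_rw=wd_{k-r}$ and $s_rw=ws_{k-r}$. The edgewise subdivision $(\sd X)_k=X_{2k+1}$ of a real simplicial spectrum $X_\bullet$ is a simplicial $G$-spectrum with faces $d_rd_{2k+1-r}$, and $|X_\bullet|\cong|\sd X_\bullet|$ equivariantly \cite{Seg73}. Sending $m\wedge a_1\wedge\dots\wedge a_{2k+1}$ to
\[
m\wedge(a_1\wedge w(a_{2k+1}))\wedge\dots\wedge(a_k\wedge w(a_{k+2}))\wedge a_{k+1}
\]
turns the involution into the flip on each bracket. The faces become the right action on $M$, the multiplications of $NA$ and the left action on $A$. We thus have an isomorphism of simplicial $G$-spectra
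\begin{equation}\label{bar}
\sd E_\bullet\cong B_\bullet(M,NA,A).
\end{equation}

\subsection{The B\"okstedt model}

We write $0,1,2,\dots$ for the objects of $I$, and $\tau$ for the order-reversing permutation of any of them. The involution of $I$ fixes the objects and sends $\alpha$ to $\omega\alpha=\tau\alpha\tau$. For $i=(i_0,\dots,i_k)$ in $J_k=I^{k+1}$ put
\[
V_i=\R^{i_0}\oplus\dots\oplus\R^{i_k},\qquad K_i=M(\R^{i_0})\wedge A(\R^{i_1})\wedge\dots\wedge A(\R^{i_k}).
\]
The structure maps of $M$ and $A$ make $i\mapsto\Omega^{V_i}\Sigma^\infty K_i$ a functor on $J_k$.

\begin{defn}[\cite{HM}, {\cite[\S2.3]{DMPR}}]
The spectrum $\THR(A;M)$ is the geometric realization of the real simplicial spectrum
\[
\THR_k=\hocolim_{i\in J_k}\Omega^{V_i}\Sigma^\infty K_i .
\]
Each of its operators $\phi$, from degree $k$ to degree $l$, consists of a functor $J_k\to J_l$, permutations of coordinates $V_i\cong V_{\phi i}$, and maps $K_i\to K_{\phi i}$. It sends a loop $f$ to $\phi f\phi^{-1}$.
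\begin{enumerate}
\item A face adds two cyclically adjacent entries of $i$, concatenates their blocks of coordinates, and multiplies the corresponding smash factors.
\item A degeneracy inserts the entry $0$ and the unit $S^0\to A(0)$.
\item The involution reverses the order of the positions $1,\dots,k$. It also applies $\omega$ to each factor of $J_k$, $\tau$ to each block of coordinates, and $\tau w$ to each smash factor.
\end{enumerate}
\end{defn}

Since $Q^VE$ is a functor of $V$ and $E$, the same functors and permutations, together with the operators of $E_\bullet$, define a real simplicial spectrum
\[
Z_k=\hocolim_{i\in J_k}Q^{V_i}E_k .
\]
The pairing of the smash product gives maps $K_i\to E_k(V_i)$. This pairing is natural, associative, unital and symmetric, so the squares
\[
\xymatrix@R=16pt{
K_i\ar[r]\ar[d]_\phi&E_k(V_i)\ar[d]^\phi\\
K_{\phi i}\ar[r]&E_l(V_{\phi i})
}
\]
commute for the three kinds of operator. Hence \eqref{basic}, with $Y=\Sph$, defines a map of real simplicial spectra $\THR_\bullet\to Z_\bullet$. All operators preserve the object $(0,\dots,0)$, and its inclusion defines a map of real simplicial spectra $E_\bullet\to Z_\bullet$.

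\subsection{The comparison}

\begin{theorem}\label{comparison}
If $A$ and $M$ are flat, the maps $\THR_k\to Z_k\leftarrow E_k$ are equivalences of $G$-spectra for every $k\geq0$.
\end{theorem}

\begin{proof}
The right-hand map factors as
\[
E_k\longrightarrow\hocolim_{J_k}E_k\longrightarrow\hocolim_{J_k}Q^{V_i}E_k .
\]
The first arrow is a $G$-homotopy equivalence, because $(0,\dots,0)$ is a fixed initial object. The second is an equivalence by \ref{F1} and \S\ref{sec:diagrams}.

For the left-hand map, define $T\colon I\to I$ by $T\alpha=\id_1+\alpha+\id_1$, and let $t$ be the inclusion of the middle summand. Both are compatible with $\omega$, and we apply them to every factor of $J_k$. Fix an object $i$ with stabilizer $H$. By Lemma~\ref{translation} it suffices to show that $(V_{T^ni},K_{T^ni})$ presents the $H$-spectrum $E_k$.

These data split as sums and smash products over the $H$-orbits of the positions $\{0,\dots,k\}$. By Proposition~\ref{present}\,ii) we may consider one orbit at a time. Let $r$ be a position in the orbit, and put $U_n=\R^{i_r+2n}$.

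If $r$ is fixed, then $H$ acts on $U_n$ through $\tau$, so that $U_n=U_0\oplus n\rho$. The corresponding factor of $K_{T^ni}$ is $M(U_n)$ or $A(U_n)$ with the diagonal action. This is the situation of Proposition~\ref{present}\,i).

Otherwise the orbit is $\{r,k+1-r\}$ and $i_r=i_{k+1-r}$. It contributes $U_n\oplus U_n$, $A(U_n)\wedge A(U_n)$ and $A\wedge A$. The isomorphisms $\id\oplus\tau$, $\id\wedge\tau w$ and $\id\wedge w$ commute with all structure maps and turn the three involutions into flips. This is the situation of Proposition~\ref{present}\,iii).
\end{proof}

We can now deduce the first equivalence of the main theorem.

\begin{cor}\label{main}
If $A$ and $M$ are flat, there are natural zig-zags of equivalences of $G$-spectra
\[
\THR(A;M)\simeq|E_\bullet|\simeq M\Lwedge_{NA}A .
\]
\end{cor}

\begin{proof}
By Lemma~\ref{thick}, the thick and ordinary realizations of $\sd\THR_\bullet$ are equivalent, and likewise for $\sd E_\bullet$. Theorem~\ref{comparison} therefore gives equivalences
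\[
\THR(A;M)\longleftarrow\|\sd\THR_\bullet\|\longrightarrow\|\sd Z_\bullet\|\longleftarrow\|\sd E_\bullet\|\longrightarrow|E_\bullet|.
\]
Let $P\to M$ be a functorial cofibrant replacement of right $NA$-modules. The spectra $(NA)^{\wedge k}\wedge A$ are flat, so \eqref{bar}, \ref{F2} and \ref{F5} give equivalences
\[
\|\sd E_\bullet\|\cong\|B_\bullet(M,NA,A)\|\longleftarrow\|B_\bullet(P,NA,A)\|\longrightarrow P\wedge_{NA}A.\qedhere
\]
\end{proof}

\subsection{Geometric fixed points}

Since $\Phi$ is lax monoidal, $\Phi M$ is a right and $\Phi A$ a left module over $\Phi NA$. As in \cite{DMPR}, we restrict these actions along the ring map $\Delta\colon A\to\Phi NA$. Our model of $\Phi$ preserves all equivalences, so no replacement is needed before applying it.

\begin{cor}
If $A$ and $M$ are flat, there is a natural zig-zag of equivalences
\[
\Phi\THR(A;M)\simeq\Phi M\Lwedge_A\Phi A .
\]
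\end{cor}

\begin{proof}
Let $E$ be a flat $G$-spectrum and $C\to\Phi E$ an equivalence with $C$ flat. Then
\begin{equation}\label{kunneth}
C\wedge\Phi Y\longrightarrow\Phi(E\wedge Y)
\end{equation}
is an equivalence for every $G$-spectrum $Y$, by \ref{F4}. Indeed, both sides are exact in $Y$, the map is the given one for $Y=\Sph$, and both sides are a point for $Y=G_+\wedge\Sph$.

Now let $P\to\Phi M$ be a functorial cofibrant replacement of right $A$-modules. Together with $\Delta$ it defines a simplicial map $B_\bullet(P,A,\Phi A)\to\Phi B_\bullet(M,NA,A)$, which in degree $k$ is
\[
P\wedge A^{\wedge k}\wedge\Phi A\longrightarrow\Phi(M\wedge(NA)^{\wedge k}\wedge A).
\]
This is an equivalence: apply \eqref{kunneth} $k$ times to $\Delta\colon A\to\Phi NA$ and once to $P\to\Phi M$. By \ref{F5} and the proof of Corollary~\ref{main}, we obtain equivalences
\[
P\wedge_A\Phi A\longleftarrow\|B_\bullet(P,A,\Phi A)\|\longrightarrow\Phi\|B_\bullet(M,NA,A)\|\simeq\Phi\THR(A;M).\qedhere
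\]
\end{proof}

\appendix
\section{Two consequences of flatness}

\subsection{The diagonal of the norm}\label{app:diag}

Non-equivariant flat cells have the form $C\wedge(S^{d-1}\to D^d)_+$, where $C=\mathbf O(\R^m,-)/\Gamma$ for a closed subgroup $\Gamma\leq O(m)$. Suppose that $X'$ is obtained from a flat spectrum $X$ by attaching such a cell. Then $NX'$ is obtained from $NX$ in two steps: a pushout along $G_+\wedge(X\wedge X\to X\wedge X')$, followed by attaching $NC\wedge(D^d\times D^d)_+$ along its boundary. The spectrum $NC$ is flat, being generated in level $2m$ by the orbit $O(2m)/(\Gamma\times\Gamma)$. Both steps are therefore flat cofibrations, which accounts for the last claim of \ref{F2}.

\begin{proof}[Proof of Proposition \ref{diagonal}]
Fixed points commute with pushouts along closed inclusions. So the first step above does not change $\Phi$, and the second attaches $\Phi NC\wedge D^d_+$ along its boundary, compatibly with $\Delta$. By the gluing lemma, and by passing to colimits and retracts, it suffices to treat $X=C$.

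Let $\dim U=u>m$, and let $L$ be the Stiefel manifold of isometric embeddings $\R^m\to U$. Then $C(U)$ is the Thom space of the complement bundle over $L/\Gamma$, which has rank $u-m$. Similarly, $(NC)(U\oplus U)$ is the Thom space of the complement bundle over the space of embeddings $\alpha\colon\R^m\oplus\R^m\to U\oplus U$ modulo $\Gamma\times\Gamma$.

If the class of $\alpha$ is fixed, conjugation by the flip sends $\alpha$ to $\alpha(g\oplus h)$ for some $g,h\in\Gamma$ with $gh=1$. Then $\alpha(g\oplus1)$ is an equivariant representative, and such a representative is unique up to the diagonal copy of $\Gamma$. An equivariant embedding is a pair of elements of $L$, namely its restrictions to the eigenspaces for $+1$ and $-1$.

Hence $(\Phi NC)(U)$ is the Thom space over $(L\times L)/\Gamma$ of the complement of the first embedding, and $\Delta$ is induced by the diagonal $L/\Gamma\to(L\times L)/\Gamma$. The diagonal is a section of a bundle whose fibre $L$ is $(u-m-1)$-connected. So $\Delta$ is $(2u-2m-1)$-connected at level $U$, and it is an isomorphism on stable homotopy groups.
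\end{proof}

\subsection{Thick realizations}

The following argument is as in \cite{DMPR,DMPSW}. By an $h$-cofibration we mean a closed inclusion with the unbased equivariant homotopy extension property.

\begin{lemma}\label{thick}
If $A$ and $M$ are flat, then $\|X_\bullet\|\to|X_\bullet|$ is an equivalence for $X_\bullet=\sd E_\bullet$ and for $X_\bullet=\sd\THR_\bullet$.
\end{lemma}

\begin{proof}
It suffices to show that at every representation $W$ the degeneracies and the inclusions of the base points are $h$-cofibrations. The claim then follows from Segal's comparison of thick and ordinary realizations \cite[Proposition A.1]{Seg74}, applied to the fixed points of each level.

If the unit is the base point of $A(0)$, then $A=M=\ast$ and there is nothing to prove. Otherwise, write $A(0)$ as a retract of a based cell complex, and subdivide one cell so that the unit becomes a $0$-cell. This shows that $S^0\to A(0)$ is a cofibration. Since $\Sph$ is generated in level $0$, the map $\Sph\to A$ is then a flat cofibration of underlying spectra. By \ref{F2} and \eqref{bar}, the degeneracies of $\sd E_\bullet$ are flat cofibrations between flat $G$-spectra, which settles this case.

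At level $W$, a degeneracy of $\sd\THR_\bullet$ has the form $\hocolim_JY\to\hocolim_{J'}Y'$, where $J\subset J'$ is an invariant subcategory. The map $Y(i)\to Y'(i)$ is obtained by applying $\Omega^{V_i}$ to the $G_i$-cofibration
\[
K_i\wedge S^W\wedge\big(S^0\to A(0)\wedge A(0)\big).
\]
The functor $\Omega^V$ preserves based maps which are $h$-cofibrations: given a function $u$ and a homotopy $h$ exhibiting an equivariant NDR pair, use $f\mapsto\max(u\circ f)$ and apply $h$ pointwise. So the maps $Y(i)\to Y'(i)$ and $\ast\to Y'(i)$ are $h$-cofibrations.

Finally, $\hocolim_{J'}Y'$ is built from $\hocolim_JY$ by one attachment for each orbit of non-degenerate simplices $i\to\cdots$ of the nerve of $J'$, in order of dimension. For a $p$-simplex one uses the pushout-product of $\partial\Delta^p\to\Delta^p$ with $Y(i)\to Y'(i)$ if the simplex lies in $J$, and with $\ast\to Y'(i)$ if it does not, induced up from the stabilizer. These are all $h$-cofibrations. Taking $J$ empty gives the statement about base points.
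\end{proof}

\phantomsection\end{document}
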